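\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\B{\mathbb B}\def\F{\mathcal F}\def\D{\mathcal D}
\def\one{\mathds 1}\def\demi{\tfrac12}
\def\tW{\widetilde W}\def\teta{\widetilde\eta}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Interacting Bessel processes and infinite networks]{Hitting times of interacting Bessel processes, and of interacting Brownian motions on infinite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabot and Zeng constructed interacting Brownian motions on a finite network whose hitting times of $0$ give the random potential of the Vertex Reinforced Jump Process, and which are independent 3-dimensional Bessel bridges given these times. We extend their theorem in two directions. On a finite network, we prove it for bridges of every dimension $2+2\mu\ge2$. This yields a multidimensional Matsumoto--Yor opposite drift theorem for all $\mu\geq 0$, and answers a question of G\'erard, Rapenne, Sabot and Zeng. In dimension $3$, we prove it on every countable network on which the initial drift is finite. The infinite system has a weak solution, whose law is unique without any growth or boundary condition. Uniqueness follows from a characterization of the process by its brackets.
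\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Bessel process of index $-\mu<0$ started at $\theta>0$, and let $T$ be the time at which it reaches $0$. Then $\theta^2/(2T)$ is a Gamma variable of shape $\mu$, and given $T$ the path is a Bessel bridge of dimension $2+2\mu$. If the law of $X$ is weighted by $e^{-\eta^2T/2}$, $\eta>0$, the bridges are unchanged, $\beta=1/(2T)$ gets the generalized inverse Gaussian density, proportional to $\beta^{\mu-1}\exp(-\theta^2\beta-\eta^2/(4\beta))$, and $X$ solves
\begin{equation}\label{one}
dX=dB+\left(\frac{\mu+\demi}{X}-\eta\,\frac{\mathsf K_{\mu+1}(\eta X)}{\mathsf K_\mu(\eta X)}\right)dt,\qquad t<T,
\end{equation}
where $\mathsf K_\mu$ is the Macdonald function (see \cite{PY}). For $\mu=\demi$ this is a Brownian motion with drift $-\eta$.

Sabot and Zeng \cite{SZ20} found a version of these facts on a conductance network. Their hitting times are described by the random potential of \cite{STZ}, which governs the Vertex Reinforced Jump Process (VRJP). Their theorem has two restrictions: the index is $\mu=\demi$, and the network is finite. We remove each of them in turn.

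The case of a general index is raised in the introduction of \cite{SZ20}. G\'erard, Rapenne, Sabot and Zeng \cite{GRSZ} deduced from \cite{SZ20} a multidimensional form of the opposite drift theorem of Matsumoto and Yor \cite{MY}, for $\mu=\demi$. In \cite[Section 2.4]{GRSZ} they ask for the other values of $\mu$, propose a candidate for the potential, and single out $\mu=\frac32$ as possibly tractable. The obstacle they identify is that the normalizing constant depends on the network. Theorems~\ref{main} and~\ref{opp} settle the question for all $\mu>0$, and also for the critical value $\mu=0$. The logarithmic derivative of the normalizing constant, evaluated on an evolving network, supplies the missing drift.

This constant has been studied for its own sake. Letac and Weso\l owski \cite{LW} computed it on trees. For half-integer $\mu$ it is the partition function of the $\mathbb H^{2|2\mu+1}$ sigma model, which Crawford \cite{Cr} showed to be an increasing polynomial. For $\mu=\frac32$ it counts spanning forests \cite{BCHS,Cr}.

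On infinite graphs, the potential and a martingale indexed by finite subsets were constructed in \cite{SZ19}, and an exponential version of this martingale was found in \cite{DMR}. To our knowledge the stochastic differential equation (S.D.E.) has been treated only on finite networks \cite{SZ20,GRSZ,Sa}. Its coefficients are unbounded and of infinite range, and they depend on the hitting times of all the coordinates. Theorem~\ref{inf} constructs the infinite system and identifies its law. Infinite degrees and unbounded conductances are allowed.

The two extensions are separate. On infinite networks we treat only $\mu=\demi$, and the uniqueness we prove there is in law, not pathwise.

\section{Statement of the main results}
\subsection{The random potential of index $\mu$}
Let $V$ be a finite set and $W$ a symmetric $V\times V$ matrix with nonnegative entries. Let $\theta\in(0,\infty)^V$, $\eta\in\R_+^V$ and $\mu\ge0$. A vector also stands for the corresponding diagonal matrix. We write $|A|$ for a determinant, $\langle\cdot,\cdot\rangle$ for the scalar product and $[\cdot,\cdot]$ for quadratic covariation. Set $H_\beta=2\beta-W$ and
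\[
g_{V,\mu}^{W,\theta,\eta}(\beta)=\one_{H_\beta>0}\Big(\frac2\pi\Big)^{|V|/2}
e^{-\frac12\langle\theta,H_\beta\theta\rangle-\frac12\langle\eta,H_\beta^{-1}\eta\rangle+\langle\eta,\theta\rangle}\,|H_\beta|^{\mu-1}\prod_{i\in V}\theta_i^{2\mu},
\]
where $H_\beta>0$ means positive definite. Let $Z_{V,\mu}^{W,\theta,\eta}$ be the integral of this function over $\R^V$, and $\nu_{V,\mu}^{W,\theta,\eta}$ the probability measure obtained by normalizing it. When $V$ is replaced by a subset, the parameters are restricted to that subset. We shall use the assumption
\begin{equation}\label{H}\tag{H}
W\text{ is irreducible, and }\mu>0\text{ or }\eta\ne0.
\end{equation}
Add a vertex $\delta$, and give the edges of the complete graph on $V_\delta=V\cup\{\delta\}$ the weights
\[
w_{ij}=\theta_iW_{ij}\theta_j\quad(i\neq j),\qquad w_{i\delta}=\theta_i\eta_i .
\]
Let $\deg(i)$ be the number of edges of positive weight at $i$.

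\begin{lem}\label{Z}
Assume \eqref{H}, and write $Z=Z_{V,\mu}^{W,\theta,\eta}$.
\begin{enumerate}[(i)]
\item $Z$ is finite and depends only on $\mu$ and $w$. It is smooth in $(W,\theta,\eta)$ on $\{\eta\ne0\}$, and in $(W,\theta)$ on $\{\eta=0\}$. (Derivatives are one-sided at vanishing entries.)
\item $\theta_i\partial_{\theta_i}\log Z$ lies between $0$ and $(\mu-\demi)\deg(i)$.
\item If $\mu-\demi$ is an integer, $Z$ is a polynomial in $w$. For $\mu=\demi$, $Z=1$. For $\mu=\frac32$,
$Z=\sum_F\prod_{e\in F}w_e$, where $F$ runs over the forests (acyclic sets of edges) on $V_\delta$.
\end{enumerate}
\end{lem}
Part (iii) is known \cite{STZ,LW,BCHS,Cr}; it will come out of the proof of (ii). We set
\begin{equation}\label{kappa}
\kappa_i(W,\theta,\eta)=\demi-\mu+\theta_i\partial_{\theta_i}\log Z_{V,\mu}^{W,\theta,\eta}.
\end{equation}

Let $\B^{\mu,s}_x$ be the law of the Bessel bridge of dimension $2+2\mu$ from $x$ to $0$ on $[0,s]$, extended by $0$ after time $s$. The law that we want to describe by an S.D.E. is
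\begin{equation}\label{mix}
\P_{V,\mu}^{W,\theta,\eta}=\int\bigotimes_{i\in V}\B_{\theta_i}^{\mu,1/(2\beta_i)}\ \nu_{V,\mu}^{W,\theta,\eta}(d\beta).
\end{equation}

\subsection{Bessel processes with interacting drifts: main results}
Let $\D$ be the set of $t\in\R_+^V$ such that $\Id-\sqrt t\,W\sqrt t>0$, and let $K_t=\Id-tW$. For $t\in\D$ the spectral radius of $tW$ is less than $1$, by the Perron--Frobenius theorem, and we define
\begin{equation}\label{tW}
\tW^t=WK_t^{-1}=\sum_{k\ge0}W(tW)^k,\qquad \teta^t=\eta+\tW^t\,t\eta .
\end{equation}
For a process $X=(X_i)_{i\in V}$, $T_i$ always denotes the first zero of $X_i$. For real $t$, we write $t\wedge T$ and $\one_{t<T}$ for the vectors $(t\wedge T_i)_i$ and $(\one_{t<T_i})_i$. Here is the result to be extended.

\begin{theoA}[{\cite[Lemma 1 and Theorem 1]{SZ20}}]\label{A}
Let $B$ be a standard Brownian motion in $\R^V$. The equation
\[
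dX=\one_{t<T}\big(dB-(W\psi+\eta)\,dt\big),\qquad \psi(t)=K_{t\wedge T}^{-1}\big(X(t)+(t\wedge T)\eta\big),\qquad X(0)=\theta,
\]
has a pathwise unique solution, whose law is $\P_{V,1/2}^{W,\theta,\eta}$. Moreover $d\psi=K_{t\wedge T}^{-1}\one_{t<T}\,dB$ and $[\psi,\psi]_t=K_{t\wedge T}^{-1}(t\wedge T)$.
\end{theoA}
It is stated in \cite{SZ20} for irreducible $W$. The general case follows by treating each component separately.

Assume \eqref{H}. Let $x\in\R_+^V$ have support $U\neq\emptyset$, and let $t\in\D$ be positive outside $U$. Expanding \eqref{tW} over paths shows that $\tW^t_{U,U}$ is irreducible, and that $\teta^t_U\ne0$ if and only if $\eta\ne0$. So we may define, for $i\in U$,
\begin{equation}\label{drift}
a_i(t,x)=-\big(\tW^tx+\teta^t\big)_i+\frac{\kappa_i\big(\tW^t_{U,U},x_U,\teta^t_U\big)}{x_i}.
\end{equation}
We consider the S.D.E.
\begin{equation}\label{E}\tag{$E_\mu$}
X_i(t)=\theta_i+\int_0^t\one_{s<T_i}\,dB_i(s)+\int_0^t\one_{s<T_i}\,a_i\big(s\wedge T,X(s)\big)\,ds,\qquad i\in V.
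\end{equation}
A solution is required to be continuous and adapted, to have a locally integrable drift, and to satisfy $t\wedge T\in\D$ for all $t$.

\begin{thm}\label{main}
Under \eqref{H}, the equation \eqref{E} has a strong solution, which is pathwise unique. All the $T_i$ are a.s.\ finite, and
\begin{enumerate}[(i)]
\item the vector $\frac1{2T}$ has law $\nu_{V,\mu}^{W,\theta,\eta}$;
\item given $T$, the paths $X_i$ are independent, and $X_i$ is a Bessel bridge of dimension $2+2\mu$ from $\theta_i$ to $0$ on $[0,T_i]$.
\end{enumerate}
\end{thm}

The first term of \eqref{drift} is the drift $-(W\psi+\eta)_i$ of Theorem~\ref{A}. The second is a Bessel drift whose coefficient is bounded by $|\mu-\demi|\,|V|$, by Lemma~\ref{Z}. In particular it vanishes for $\mu=\demi$. For one vertex and $W=0$ we recover \eqref{one}. For $\mu=\frac32$ the equation reads
\[
dX_i=dB_i-(W\psi+\eta)_i\,dt+\frac{d_i(t)-1}{X_i}\,dt,\qquad t<T_i.
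\]
Here $d_i(t)$ is the mean degree of $i$ in a random forest on $\{j:T_j>t\}\cup\{\delta\}$, sampled proportionally to the product of its edge weights $X_j\tW^{t\wedge T}_{jk}X_k$ and $X_j\teta^{t\wedge T}_j$.

\begin{rmk}
The range of $\mu$ cannot be enlarged. A Bessel bridge of dimension less than $2$ ending at $0$ visits $0$ before its final time, so (ii) is impossible for $\mu<0$. For $\mu=0$ and $\eta=0$, $Z$ is infinite by \eqref{root} below.
\end{rmk}

As in \cite[Theorem 2]{SZ20}, the family of laws \eqref{mix} is stable under conditioning and under time shifts that differ from one coordinate to another.

\begin{thm}[Abelian properties]\label{abel}
Assume \eqref{H}, let $X$ solve \eqref{E}, and set $\beta=\frac1{2T}$.
\begin{enumerate}[(i)]
\item For $U\subset V$, the law of $X_{U^c}$ given $X_U$ is $\P_{U^c,\mu}^{\check W,\theta,\check\eta}$, where
\begin{equation}\label{check}
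\check W=W_{U^c,U^c}+W_{U^c,U}((H_\beta)_{U,U})^{-1}W_{U,U^c},\qquad
\check\eta=\eta_{U^c}+W_{U^c,U}((H_\beta)_{U,U})^{-1}\eta_U.
\end{equation}
\item For each $i$, let $\sigma_i\in(0,\infty)$ be a stopping time of the filtration of $X_i$. Put $\tau=\sigma\wedge T$, $x_i=X_i(\sigma_i)$ and $U=\{i:\sigma_i<T_i\}$. Given the stopped paths $(X_i(\cdot\wedge\sigma_i))_{i\in V}$, the law of $(X_i(\sigma_i+\cdot))_{i\in U}$ is $\P_{U,\mu}^{\tW^\tau,x,\teta^\tau}$.
\end{enumerate}
\end{thm}

The next statement answers the question of \cite{GRSZ}, where the case $\mu=\demi$ is proved.

\begin{thm}[Opposite drift]\label{opp}
Under \eqref{H}, the system
\begin{equation}\label{rho}
d\rho_i=dB_i+\big(-\demi+e^{\rho_i}a_i(\tau,e^{\rho})\big)du,\qquad d\tau_i=e^{2\rho_i}du,\qquad \rho(0)=\log\theta,\quad\tau(0)=0,
\end{equation}
has a pathwise unique strong solution with $\tau(u)\in\D$ for all $u\ge0$. The limit $T=\tau(\infty)$ is finite, $\frac1{2T}$ has law $\nu_{V,\mu}^{W,\theta,\eta}$, and
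\begin{equation}\label{rho2}
\rho_i(u)=\log\theta_i+\widehat B_i(u)+\mu u+\log\Big(1-\frac{\tau_i(u)}{T_i}\Big),
\end{equation}
where $\widehat B$ is a standard Brownian motion in $\R^V$ independent of $T$.
\end{thm}
For one vertex with $W=\eta=0$, the drift in \eqref{rho} is $-\mu$, and we recover the theorem of \cite{MY}.

\subsection{Infinite networks and the relation with the VRJP}
We now take $\mu=\demi$ and drop it from the notation. In Theorem~\ref{A}, the process $b=W\psi+\eta$ satisfies $db=\tW^{t\wedge T}\one_{t<T}\,dB$ and $[b,b]_t=\tW^{t\wedge T}-W$. The resulting relation between brackets is enough to determine the law of $X$.

\begin{thm}[Characterization by brackets]\label{levy}
Let $V$ be finite. On some filtered probability space, let $B$ be a standard Brownian motion in $\R^V$, and let $b$ be a continuous local martingale in $\R^V$ with $b(0)=W\theta+\eta$. Define $X$ by $X(0)=\theta$ and $dX=\one_{t<T}(dB-b\,dt)$. If
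\begin{equation}\label{br}
d[B_i,b_j]_t=\one_{t<T_i}\big(W_{ij}+[b_i,b_j]_t\big)\,dt\qquad\text{for all }i,j\in V,
\end{equation}
then $X$ has law $\P_V^{W,\theta,\eta}$.
\end{thm}
Here $b$ may be driven by noise other than $B$, and no sign is imposed on it. Since \eqref{br} contains no sum over vertices, it is inherited by subsets of $V$. This is what makes it useful in infinite volume.

Let now $V$ be countable, with $W$ symmetric and nonnegative, $\theta\in(0,\infty)^V$ and $\eta\in\R_+^V$. We assume only that
\begin{equation}\label{sum}
(W\theta)_i<\infty\qquad\text{for all }i\in V.
\end{equation}
For finite $U$ put $\eta^U=\eta_U+W_{U,U^c}\theta_{U^c}$. By \eqref{fact} below and Lemma~\ref{Z}(iii), the laws $\nu_U^{W,\theta,\eta^U}$ are consistent. As in \cite{SZ19}, they define a law $\nu_V^{W,\theta,\eta}$, and then \eqref{mix} defines $\P_V^{W,\theta,\eta}$. Define $\tW^t$ by the series in \eqref{tW}, with entries in $[0,\infty]$. We write the equation of Theorem~\ref{A} in the form
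\begin{equation}\label{Einf}\tag{$E_\infty$}
\begin{aligned}
X_i(t)&=\theta_i+\int_0^t\one_{s<T_i}\big(dB_i(s)-b_i(s)\,ds\big),\\
b_i(t)&=(W\theta+\eta)_i+\sum_{j\in V}\int_0^t\tW^{s\wedge T}_{ij}\one_{s<T_j}\,dB_j(s).
\end{aligned}
\end{equation}
A solution is a continuous adapted pair $(X,b)$, on a filtered space carrying independent Brownian motions $(B_i)$, for which the entries of $\tW^{t\wedge T}$ are finite for all $t$ and \eqref{Einf} holds. Differentiating the weight of each path in \eqref{tW} and using Tonelli's theorem gives
\begin{equation}\label{ric}
\tW^{t\wedge T}=W+\int_0^t\tW^{s\wedge T}\one_{s<T}\tW^{s\wedge T}\,ds .
\end{equation}
Hence the series in \eqref{Einf} converges locally uniformly in probability, and $[b,b]_t=\tW^{t\wedge T}-W$.

Fix finite sets $V_n\uparrow V$, and define
\begin{equation}\label{psin}
\psi^n_{V_n}(t)=\big((K_{t\wedge T})_{V_n,V_n}\big)^{-1}\big(X_{V_n}(t)+(t\wedge T)_{V_n}\eta^{V_n}\big),\qquad \psi^n_{V_n^c}(t)=\theta_{V_n^c}.
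\end{equation}

\begin{thm}\label{inf}
Assume \eqref{sum}.
\begin{enumerate}[(i)]
\item The equation \eqref{Einf} has a solution with $b\ge0$.
\item For every solution, all the $T_i$ are a.s.\ finite and $\frac1{2T}$ has law $\nu_V^{W,\theta,\eta}$. Given $T$, the $X_i$ are independent 3-dimensional Bessel bridges from $\theta_i$ to $0$ on $[0,T_i]$.
\item For every solution with $b\ge0$ and every $t$, $\psi^n(t)$ converges coordinatewise in probability to $\psi(t)=X(t)+(t\wedge T)b(t)$, and $b(t)=W\psi(t)+\eta$ a.s. Thus $b$ is a functional of the past of $X$, and the law of such a pair $(X,b)$ is unique. The process $\psi$ is a continuous local martingale, and $\lim_{t\to\infty}\psi(t)=\lim_n\psi^n(\infty)$ a.s.
\end{enumerate}
\end{thm}
On a connected locally finite graph with $\theta=1$ and $\eta=0$, the last limit is the function of \cite{SZ19} whose positivity characterizes transience of the VRJP. It is therefore the terminal value of the process $\psi$ of one infinite system.

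\subsection{Organization of the paper}
Lemma~\ref{Z} is proved in Section~\ref{sZ}. Section~\ref{skey} computes the law of the hitting times given the past. Theorems~\ref{main}, \ref{abel} and~\ref{opp} are deduced from it in Section~\ref{smain}. Sections~\ref{slevy} and~\ref{sinf} contain the proofs of Theorems~\ref{levy} and~\ref{inf}, and do not use Sections~\ref{skey} and~\ref{smain}.

\section{Proof of the results concerning the potential: Lemma~\ref{Z}}\label{sZ}
The exponent in $g$ is $-\frac12\langle v,H_\beta^{-1}v\rangle$, with $v=H_\beta\theta-\eta$. Let $U\subset V$ and $\eta^U=\eta_U+W_{U,U^c}\theta_{U^c}$. In the notation \eqref{check}, the Schur complement of $(H_\beta)_{U,U}$ is $\check H=2\beta_{U^c}-\check W$, and
\[
v_U=(H_\beta)_{U,U}\theta_U-\eta^U,\qquad v_{U^c}+W_{U^c,U}((H_\beta)_{U,U})^{-1}v_U=\check H\theta_{U^c}-\check\eta .
\]
Block inversion therefore gives, exactly as for $\mu=\demi$ in \cite{SZ19,LW},
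\begin{equation}\label{fact}
g_{V,\mu}^{W,\theta,\eta}(\beta)=g_{U,\mu}^{W,\theta,\eta^U}(\beta_U)\;g_{U^c,\mu}^{\check W,\theta,\check\eta}(\beta_{U^c}).
\end{equation}

The substitution $\beta_i'=\theta_i^2(\beta_i-W_{ii}/2)$ shows that $Z$ depends only on $\mu$ and $w$. We may thus take $\theta=1$ and $W_{ii}=0$. For a single vertex, $Z=\phi_\mu(\eta)$, where
\begin{equation}\label{phi}
\phi_\mu(y)=\sqrt{2/\pi}\;y^\mu e^y\mathsf K_\mu(y)=\E\big[(y+\gamma/2)^{\mu-1/2}\big]
\end{equation}
and $\gamma$ is a standard Gamma variable of shape $\mu+\demi$. The second equality is the classical formula
$\mathsf K_\mu(y)=\frac{\sqrt\pi(y/2)^\mu}{\Gamma(\mu+1/2)}\int_1^\infty e^{-yz}(z^2-1)^{\mu-1/2}dz$, with $z=1+\gamma/y$. The last expression in \eqref{phi} is also valid at $y=0$, where it is finite if and only if $\mu>0$. Taking $U=V\setminus\{i\}$ in \eqref{fact}, we get
\begin{equation}\label{edge}
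Z_{V,\mu}^{W,1,\eta}=\int g_{U,\mu}^{W,1,\eta^U}(\beta_U)\,\phi_\mu\big(\eta_i+c(\beta_U)\big)\,d\beta_U,\qquad c=W_{i,U}((H_\beta)_{U,U})^{-1}\eta_U\ge0 .
\end{equation}
Neither $\eta^U$ nor $c$ depends on $\eta_i$. For $\eta=0$ this reads
\begin{equation}\label{root}
Z_{V,\mu}^{W,1,0}=\phi_\mu(0)\,Z_{U,\mu}^{W,1,W_{U,i}} .
\end{equation}

\begin{proof}[Proof of (i)]
Suppose first that the edges of positive weight connect $V_\delta$. Following \cite{STZ}, change variables by $H_\beta e^u=\eta$, and put $u_\delta=0$. If $H_\beta>0$, then $H_\beta^{-1}\eta$ is positive and defines $u$. Conversely, any $u\in\R^V$ defines $\beta$, and $e^uH_\beta e^u$ is the Laplacian with conductances $w_{jk}e^{u_j+u_k}$ grounded at $\delta$, which is positive definite. The Jacobian matrix of $u\mapsto2\beta$ is $-e^{-u}H_\beta e^u$. By the matrix-tree theorem,
\begin{equation}\label{u}
Z=\int_{\R^V}e^{-\sum_{\{j,k\}}w_{jk}(\cosh(u_j-u_k)-1)}
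\Big(e^{-2\sum_ju_j}\sum_{\mathcal T}\prod_{\{j,k\}\in\mathcal T}w_{jk}e^{u_j+u_k}\Big)^{\mu}\frac{du}{(2\pi)^{|V|/2}},
\end{equation}
where $\mathcal T$ runs over the spanning trees of $V_\delta$. In a neighbourhood of $w$, the weights of some fixed spanning tree are bounded below. There, the quantity in parentheses lies between $e^{-C(1+\|u\|)}$ and $e^{C(1+\|u\|)}$. Hence the integrand and each of its $w$-derivatives are bounded by a function of the form $\exp(C(1+\|u\|)-\epsilon e^{\epsilon\|u\|})$. So $Z$ is finite and smooth. This covers $\eta\ne0$. The case $\eta=0$ follows from \eqref{root}, with $i$ in the role of $\delta$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $\mu>0$. Since $Z$ factorizes over the components of $W$, it is finite for all $w\ge0$; we denote it by $Z(w)$. By \eqref{root}, $\phi_\mu(0)Z(w)$ is the constant attached to the vertex set $V_\delta$ with conductances $w$ and $\eta=0$. Hence $Z(w)$ is invariant under all permutations of $V_\delta$.

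By \eqref{phi} and \eqref{edge}, multiplying $w_{i\delta}$ by $r\ge1$ multiplies $Z$ by a factor between $1$ and $r^{\mu-1/2}$. By symmetry this holds for every edge. Under \eqref{H} it extends to $\mu=0$, by letting $\mu\downarrow0$ in \eqref{u}. Multiplying $\theta_i$ by $r$ multiplies $\deg(i)$ positive weights by $r$, and (ii) follows.

If $\mu=n+\demi$, the same formulas show that $Z$ is a polynomial of degree at most $n$ in each weight, hence a polynomial. Also $Z(0)=\phi_\mu(0)^{|V|}$, which equals $1$ for $n=0$ and $n=1$. This settles $n=0$. For $n=1$ we have $\phi_\mu(y)=1+y$, so \eqref{edge} and symmetry give $\partial Z/\partial w_e=Z(w/e)$. Here $w/e$ is obtained by merging the ends of $e$ and adding parallel weights. The forest polynomial satisfies the same relation and equals $1$ at $w=0$. We conclude by induction on $|V|$.
\end{proof}

\section{Key formulas}\label{skey}
We assume \eqref{H} in this section and the next. Up to an explicit factor, $Z$ is a Laplace transform in the variables $\theta_i^2$, so we may differentiate under the integral:
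\[
\theta_i\partial_{\theta_i}\log Z=2\mu+\theta_i(W\theta+\eta)_i-\theta_i^2\int2\beta_i\,d\nu_{V,\mu}^{W,\theta,\eta}.
\]
By \eqref{kappa} and \eqref{drift}, it follows that
\begin{equation}\label{mean}
a_i(t,x)=\frac{\mu+\demi}{x_i}-x_i\int2\beta_i\;\nu_{U,\mu}^{\tW^t,x,\teta^t}(d\beta).
\end{equation}

The next lemma is a variant of \cite[Lemma 2]{SZ20}.
\begin{lem}\label{alg}
Let $t\in\D$ have positive entries and let $r\in\R_+^V$ have support $U$. Put $H=t^{-1}-W$, $H'=(t+r)^{-1}-W$ and $\widetilde H=r_U^{-1}-\tW^t_{U,U}$. Then $H'>0$ if and only if $\widetilde H>0$, and in that case
\[
|H'|=|H|\,|\widetilde H|\prod_{i\in U}\frac{t_ir_i}{t_i+r_i},\qquad
\langle\eta,H'^{-1}\eta\rangle=\langle\eta,H^{-1}\eta\rangle+\langle\teta^t_U,\widetilde H^{-1}\teta^t_U\rangle .
\]
\end{lem}
\begin{proof}
Let $P$ be the inclusion of $\R^U$ in $\R^V$ and $\Delta=(t+t^2/r)_U$, so that $H'=H-P\Delta^{-1}P^{\mathsf T}$. By \eqref{tW}, $H^{-1}=t+t\tW^tt$ and $H^{-1}\eta=t\teta^t$. Hence the two Schur complements of
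$\left(\begin{smallmatrix}H&P\\P^{\mathsf T}&\Delta\end{smallmatrix}\right)$ are $H'$ and $t_U\widetilde Ht_U$. This gives the equivalence and the determinant. The last formula follows from the Woodbury identity
$H'^{-1}=H^{-1}+H^{-1}P(t_U\widetilde Ht_U)^{-1}P^{\mathsf T}H^{-1}$.
\end{proof}

We use the following standard facts on Bessel bridges \cite[Chapter XI]{RY}. Let $R$ be a Bessel process of dimension $2+2\mu\ge2$ started at $y>0$. Then $\B_y^{\mu,s}$ is the law of
\begin{equation}\label{bridge}
X(t)=\Big(1-\frac ts\Big)R\Big(\frac{st}{s-t}\Big),\qquad t<s.
\end{equation}
This process is positive on $[0,s)$, and it is a diffusion with unit diffusion coefficient and drift $(\mu+\demi)/X-X/(s-t)$. If $\sigma$ is a stopping time, then on $\{\sigma<s\}$ the law of the stopped bridge has density
\begin{equation}\label{dens}
\Big(\frac s{s-\sigma}\Big)^{\mu+1}\exp\Big(\frac{y^2}{2s}-\frac{X(\sigma)^2}{2(s-\sigma)}\Big)
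\end{equation}
with respect to the law of the stopped Bessel process.

\begin{lem}\label{post}
Let $X$ have law $\P_{V,\mu}^{W,\theta,\eta}$, and let $\sigma,\tau,x,U$ be as in Theorem~\ref{abel}(ii). Given the stopped paths, $\big(\frac1{2(T_i-\sigma_i)}\big)_{i\in U}$ has law $\nu_{U,\mu}^{\tW^\tau,x,\teta^\tau}$.
\end{lem}
\begin{proof}
The stopped paths determine $U$, $\tau$ and $x$, and $\tau\in\D$ because $\tau\le T$. Work on the event that $U$ is a given set, and put $r=T-\tau$. The density of $T$ is proportional to $g_{V,\mu}^{W,\theta,\eta}(\frac1{2T})\prod_iT_i^{-2}$. Given $T$, the stopped paths are independent, and their law depends on $T_U$ only through the factors \eqref{dens}, $i\in U$. The terms $e^{\theta_i^2/(2T_i)}$ in these factors cancel the corresponding terms of $g$. By Bayes' formula, the conditional density of $r_U$ on $(0,\infty)^U$ is proportional to
\[
\one_{H'>0}\,|H'|^{\mu-1}e^{-\frac12\langle\eta,H'^{-1}\eta\rangle}\prod_{i\in U}\frac1{(\tau_i+r_i)^2}\Big(\frac{\tau_i+r_i}{r_i}\Big)^{\mu+1}e^{-x_i^2/(2r_i)},
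\]
where $H'=(\tau+r)^{-1}-W$. Apply Lemma~\ref{alg} with $t=\tau$. The total power of $\tau_i+r_i$ is $(1-\mu)-2+(\mu+1)=0$, and that of $r_i$ is $-2$. The density is therefore proportional to
\[
\one_{\widetilde H>0}\,|\widetilde H|^{\mu-1}e^{-\frac12\langle\teta^\tau_U,\widetilde H^{-1}\teta^\tau_U\rangle}\prod_{i\in U}r_i^{-2}e^{-x_i^2/(2r_i)} .
\]
In the variables $1/(2r_i)$ this is the announced law.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{abel} and \ref{opp}}\label{smain}
Like Sabot and Zeng, we start from the mixture of bridges. In place of their Girsanov computation, we use the classical innovation argument of filtering theory.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ have law $\P_{V,\mu}^{W,\theta,\eta}$ and natural filtration $(\F_t)$. Its hitting times are the lengths of the bridges, so (i) and (ii) hold for $X$, and $t\wedge T\in\D$. In the filtration $\F_t\vee\sigma(T)$,
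\begin{equation}\label{quenched}
X_i(t)=\theta_i+\widehat B_i(t\wedge T_i)+\int_0^t\alpha_i(s)\,ds,\qquad
\alpha_i(s)=\one_{s<T_i}\Big(\frac{\mu+\demi}{X_i(s)}-\frac{X_i(s)}{T_i-s}\Big),
\end{equation}
with independent Brownian motions $\widehat B_i$.

Let us check that $\alpha_i$ is integrable. By \eqref{bridge} and $\E R(v)^2=\theta_i^2+(2+2\mu)v$, we have $\E X_i(t)^2\le\theta_i^2+(2+2\mu)t$ and, on $\{s<T_i\}$,
\[
\frac{\E[X_i(s)\mid T]}{T_i-s}\le\frac{\theta_i}{T_i}+\sqrt{\frac{2+2\mu}{T_i-s}} .
\]
The integral of the right side over $[0,t\wedge T_i]$ is at most $\theta_i+2\sqrt{(2+2\mu)t}$. Taking expectations in \eqref{quenched} then shows that $\E\int_0^{t\wedge T_i}ds/X_i(s)<\infty$. Hence $\E\int_0^t|\alpha_i(s)|\,ds<\infty$.

Lemma~\ref{post} with all $\sigma_j=s>0$, together with \eqref{mean}, gives
\[
\E[\alpha_i(s)\mid\F_s]=\one_{s<T_i}\,a_i(s\wedge T,X(s)).
\]
By Fubini's theorem and the tower property,
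\[
N_i(t)=X_i(t)-\theta_i-\int_0^t\one_{s<T_i}a_i(s\wedge T,X(s))\,ds
\]
is a continuous $(\F_t)$-martingale. Its brackets are those of $X$, namely $[N_i,N_j]_t=\one_{i=j}\,(t\wedge T_i)$. Take an independent Brownian motion $B''$ and set
\begin{equation}\label{complete}
B=N+\int_0^\cdot\one_{s\ge T}\,dB''(s).
\end{equation}
By L\'evy's theorem $B$ is a standard Brownian motion, and $X$ solves \eqref{E}.

Consider now two solutions driven by the same $B$. By Lemma~\ref{Z}(i), for a fixed support $U$ and fixed positive $t_{U^c}$, the drift $a(t,x)$ is locally Lipschitz on $\{t\in\D,\ x_U>0\}$. Take first $U=V$. The solutions agree until $(t\wedge T,X(t))$ leaves any given compact subset of this domain. Since they are continuous and $t\wedge T$ stays in $\D$, they agree up to and including the first time a coordinate vanishes. The vanished coordinates stay at $0$, and we repeat the argument with the smaller support. After at most $|V|$ steps we obtain pathwise uniqueness. By the Yamada--Watanabe theorem (see \cite{Ku} for a version allowing constraints on the solution), there is a strong solution, and every solution has law $\P_{V,\mu}^{W,\theta,\eta}$.
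\end{proof}

\begin{proof}[Proof of Theorem~\ref{abel}]
(i) Given $\beta_U$, the paths $X_U$ are independent of $(\beta_{U^c},X_{U^c})$, and $\beta_{U^c}$ has law $\nu_{U^c,\mu}^{\check W,\theta,\check\eta}$ by \eqref{fact}.

(ii) Given $T$ and the stopped paths, the strong Markov property of each bridge shows that the shifted paths are independent, with laws $\B_{x_i}^{\mu,T_i-\sigma_i}$. It remains to average over $T_U$ using Lemma~\ref{post}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opp}]
The coefficients of \eqref{rho} are locally Lipschitz on $\R^V\times\D$, so pathwise uniqueness holds. It suffices to construct one weak solution with the stated properties.

Let $\frac1{2T}$ have law $\nu_{V,\mu}^{W,\theta,\eta}$, and let $\widehat B$ be an independent Brownian motion. Put $Y_i(u)=\theta_ie^{\widehat B_i(u)+\mu u}$ and $I_i(u)=\int_0^uY_i(v)^2dv$. Since $\mu\ge0$, $I_i(\infty)=\infty$. By Lamperti's relation \cite[Chapter XI]{RY}, $Y_i=R_i\circ I_i$, where the $R_i$ are independent Bessel processes of dimension $2+2\mu$. Define $X_i$ from $R_i$ by \eqref{bridge} with $s=T_i$, so that $X$ has law $\P_{V,\mu}^{W,\theta,\eta}$. Set
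\[
\tau_i=\frac{T_iI_i}{T_i+I_i},\qquad e^{\rho_i}=X_i\circ\tau_i=\Big(1-\frac{\tau_i}{T_i}\Big)Y_i .
\]
Then $\tau_i'=e^{2\rho_i}$, $\tau_i(u)\uparrow T_i$, and \eqref{rho2} holds. In particular
\[
d\rho_i=d\widehat B_i+\Big(\mu-\frac{e^{2\rho_i}}{T_i-\tau_i}\Big)du .
\]
The integral of the fraction over $[0,u]$ is $\log(1+I_i(u)/T_i)$, which has finite mean.

The function $\tau_i$ is the inverse of $t\mapsto\int_0^tX_i(s)^{-2}ds$. So $\tau_i(u)$ is a stopping time for $X_i$, and the paths $X_i(\cdot\wedge\tau_i(u))$ generate the same $\sigma$-field as $(\rho(v))_{v\le u}$. By Lemma~\ref{post} and \eqref{mean}, the conditional mean of the drift of $\rho_i$ given this $\sigma$-field is $-\demi+e^{\rho_i}a_i(\tau,e^\rho)$. The innovation argument used for Theorem~\ref{main} now shows that $(\rho,\tau)$ solves \eqref{rho}.
\end{proof}

\section{Proof of Theorem \ref{levy}}\label{slevy}
We change the measure so that $X$ becomes a stopped Brownian motion. The density turns out to be a Gaussian kernel evaluated along a local martingale orthogonal to that Brownian motion, and this local martingale can then be averaged out.

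Write $\tau=t\wedge T$, $\one=\one_{t<T}$, $dN=\one\,dB$ and $A=W+[b,b]$. Hypothesis \eqref{br} reads $d[B,b]=d[N,b]=\one A\,dt$.

\subsection{The effective conductances}
Let $\psi=X+\tau b$. Then $d\psi=dN+\tau\,db$, and therefore
\[
G:=[\psi,\psi]=\tau+\tau A\tau .
\]
The matrix $G$ is positive semidefinite and nondecreasing. It is invertible for small $t>0$, because $\Id+\tau A\to\Id$ as $t\to0$. Hence $G>0$ for all $t>0$, and $J=(\Id+A\tau)^{-1}$ exists for all $t\ge0$. The matrix $\check W=JA$ is symmetric and starts from $W$. It satisfies
\begin{equation}\label{Ginv}
J=\Id-\check W\tau,\qquad G^{-1}=\tau^{-1}-\check W\quad(t>0),
\end{equation}
and differentiation gives $d\check W=J(dA-A\one A\,dt)J^{\mathsf T}$. Define a local martingale $M$ by $M(0)=0$ and
\[
dM=J(db-A\,dN)=db-\check W\,d\psi .
\]
From \eqref{br} we obtain
\begin{equation}\label{M}
[M,B]=0,\qquad d[M,M]=J(dA-A\one A\,dt)J^{\mathsf T}=d\check W .
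\end{equation}
In particular $\check W$ is nondecreasing as a quadratic form.

We deduce that $T_i<\infty$ a.s. The computation above applies to the coordinate $i$ alone, in which case $\check W$ is a scalar. On $\{T_i=\infty\}$ it is nondecreasing and satisfies $0\le\check W(t)<1/t$ for all $t>0$, by \eqref{Ginv}. So it vanishes identically, and so does $A_{ii}$. On this event $b_i$ is thus a.s.\ equal to the constant $b_i(0)\ge0$. But $\theta_i+B_i(t)-b_i(0)t$ a.s.\ reaches $0$, so the event is negligible.

\subsection{An explicit exponential martingale}
Set
\[
\xi=\psi-\theta,\qquad m=b-\check W\xi,\qquad \Lambda=\int_0^\cdot\big(\langle b,dN\rangle+\langle\xi,dM\rangle\big).
\]
Then $m(0)=W\theta+\eta$, and by \eqref{M},
\begin{equation}\label{gir}
dX=dN-d[N,\Lambda],\qquad dm=dM-d\check W\,\xi=dM-d[M,\Lambda].
\end{equation}
For $s\in(0,\infty)^V$, put $C=s^{-1}-\check W(t)$, $y=m(t)-s^{-1}\theta$ and
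\[
f_t(s)=\one_{C>0}\,|C|^{-1/2}e^{-\frac12\langle y,C^{-1}y\rangle}\prod_{i\in V}s_i^{-1/2}e^{\theta_i^2/(2s_i)} .
\]

\begin{lem}\label{ito}
On $\{\max_iT_i\le t\}$, we have $\exp(\Lambda_t-\demi[\Lambda,\Lambda]_t)=1/f_t(T)$.
\end{lem}
\begin{proof}
Let $S=\langle b,X-\theta\rangle+\demi\langle b,\tau b\rangle-\demi\langle\xi,\check W\xi\rangle$. It\^o's formula gives
\begin{align*}
d\langle b,X-\theta\rangle&=\langle b,dN\rangle-\langle b,\one b\rangle dt+\langle X-\theta,db\rangle+\tr(\one A)\,dt,\\
\demi\, d\langle b,\tau b\rangle&=\langle\tau b,db\rangle+\demi\langle b,\one b\rangle dt+\demi\tr(\tau\,dA),\\
\demi\, d\langle\xi,\check W\xi\rangle&=\langle\xi,\check Wd\psi\rangle+\demi\langle\xi,d\check W\,\xi\rangle+\demi\tr(\check W\,dG).
\end{align*}
Since $d[\Lambda,\Lambda]=\langle b,\one b\rangle dt+\langle\xi,d\check W\,\xi\rangle$, we get
\[
dS=d\Lambda-\demi d[\Lambda,\Lambda]+\demi\big(2\tr(\one A)\,dt+\tr(\tau\,dA)-\tr(\check W\,dG)\big).
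\]
By \eqref{Ginv} and $G=\tau+\tau A\tau$, the last parenthesis equals
\[
\tr(G^{-1}dG)-\tr(\tau^{-1}\one)\,dt=d\log(|G|/|\tau|).
\]
As $S(0)=0$ and $|G|/|\tau|\to1$ when $t\to0$, it follows that
\[
\exp(\Lambda-\demi[\Lambda,\Lambda])=e^S\,|\tau|^{1/2}|G|^{-1/2}.
\]
On $\{\max_iT_i\le t\}$ we have $X=0$, $\tau=T$ and $b=T^{-1}(\xi+\theta)$. For $s=T$ this gives $C=G^{-1}$, $y=C\xi$ and $S=\demi\langle\xi,C\xi\rangle-\demi\langle\theta,T^{-1}\theta\rangle$, which proves the lemma.
\end{proof}

\subsection{End of the proof}
Let $\sigma=n\wedge\inf\{t:[\Lambda,\Lambda]_t\ge n\}$, and let $\Q$ be the probability with density $\exp(\Lambda_\sigma-\demi[\Lambda,\Lambda]_\sigma)$. By Girsanov's theorem, $B'(t)=B(t)-\int_0^{t\wedge\sigma}\one b\,ds$ is a $\Q$-Brownian motion. By \eqref{M} and \eqref{gir}, $m(\cdot\wedge\sigma)$ is a $\Q$-local martingale orthogonal to $B'$, with bracket $\check W(\cdot\wedge\sigma)-W$.

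Let $X'$ be the process $\theta+B'$ with each coordinate stopped at its first zero $T'_i$. On $\{\max_iT_i\le\sigma\}$ we have $X'=X$. For a bounded measurable functional $F\ge0$, Lemma~\ref{ito} therefore gives
\begin{equation}\label{ineq}
\E\big[F(X)\one_{\max_iT_i\le\sigma}\big]\le\E_\Q\big[F(X')f_\sigma(T')\big].
\end{equation}

Under $\Q$, the process $m(\cdot\wedge\sigma)$ remains a local martingale when the whole path of $B'$ is added to the filtration $(\F_t)$ at time $0$. Indeed, let $L$ be one of its coordinates, stopped so as to be bounded, and let $\zeta$ be a bounded functional of $B'$. The martingale $\zeta_t=\E_\Q[\zeta\mid\F_t]$ is a constant plus a stochastic integral with respect to $B'$, so $L_t\zeta_t$ is a martingale. Hence $\E_\Q[(L_t-L_s)\zeta\mid\F_s]=0$ for $s\le t$, which proves the claim.

In the enlarged filtration $T'$ is known at time $0$. For $s=T'$, and up to time $\sigma$, $y$ is a local martingale and $dC=-d[y,y]$. The Gaussian kernel solves the heat equation, so by It\^o's formula $f_{t\wedge\sigma}(T')$ is a nonnegative local martingale until $C$ ceases to be positive definite. From then on it vanishes, because $C$ is nonincreasing. Fatou's lemma yields
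\[
\E_\Q[f_\sigma(T')\mid B']\le f_0(T').
\]

At time $0$ we have $C=H_\beta$ and $y=\eta-H_\beta\theta$, with $\beta=\frac1{2s}$. So $f_0(s)$ is the density of $\frac1{2\beta}$ under $\nu_V^{W,\theta,\eta}$, divided by the density $\prod_i\theta_i(2\pi s_i^3)^{-1/2}e^{-\theta_i^2/(2s_i)}$ of $T'$. Given $T'$, the $X'_i$ are independent 3-dimensional Bessel bridges. The right side of \eqref{ineq} is therefore at most $\int F\,d\P_V^{W,\theta,\eta}$. Letting $n\to\infty$, we find that the law of $X$ is bounded above by $\P_V^{W,\theta,\eta}$. Both are probability measures, so they are equal.\qed

\section{Proof of Theorem \ref{inf}}\label{sinf}
\begin{proof}[Proof of (ii)]
A solution satisfies $W+[b,b]_t=\tW^{t\wedge T}$, and hence \eqref{br}. For finite $U\subset V$ we have $b_U(0)=W_{U,U}\theta_U+\eta^U$. By Theorem~\ref{levy}, $X_U$ has law $\P_U^{W,\theta,\eta^U}$, which is the marginal of $\P_V^{W,\theta,\eta}$ on $U$.
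\end{proof}

\begin{proof}[Proof of (i)]
Let $X$ have law $\P_V^{W,\theta,\eta}$. Let $(\F^n_t)$ be the filtration of $X_{V_n}$, and $\F_t=\bigvee_n\F^n_t$. With $\psi^n$ as in \eqref{psin}, put
\[
b^n=W\psi^n+\eta,\qquad N^n_i(t)=X_i(t)-\theta_i+\int_0^t\one_{s<T_i}b^n_i(s)\,ds\quad(i\in V_n).
\]
Theorem~\ref{A} applies to $X_{V_n}$. It shows that the $b^n_j\ge0$ and the $N^n_i$ are continuous $(\F^n_t)$-local martingales. Their brackets are
\begin{equation}\label{brn}
[b^n,b^n]=A^n-W,\qquad d[N^n_i,b^n_j]=\one_{t<T_i}A^n_{ij}\,dt,\qquad [N^n_i,N^n_k]_t=\one_{i=k}\,(t\wedge T_i),
\end{equation}
where $A^n(t)$ is the series $\tW^{t\wedge T}$ restricted to paths whose interior vertices lie in $V_n$.

\smallskip\noindent\emph{Step 1: convergence of the brackets.}
By the Dambis--Dubins--Schwarz theorem and the nonnegativity of $b^n_i$, the variable $[b^n_i,b^n_i]_\infty$ is stochastically dominated by the time a Brownian motion needs to go from $(W\theta+\eta)_i$ to $0$. This bound does not depend on $n$. By monotone convergence $\tW^T_{ii}<\infty$ a.s., and by the Cauchy--Schwarz inequality all the entries of $\tW^T$ are finite. The difference $\tW^{t\wedge T}_{ij}-A^n_{ij}(t)$ is a sum over paths, and is nondecreasing in $t$. So it tends to $0$ uniformly in $t$. The same time change then shows that $(b^n_i)_n$ is tight in $C(\R_+,\R)$.

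\smallskip\noindent\emph{Step 2: convergence of the terminal values.}
We follow \cite{SZ19}. Let $D=V_{n+1}\setminus V_n$. Given $\beta_{V_n}$, the vector $\beta_D$ has law $\nu_D^{\check W,\theta,\check\eta}$, by \eqref{fact} applied on $V_{n+1}$ with parameter $\eta^{V_{n+1}}$. Block inversion gives
\begin{align*}
\psi^{n+1}_D(\infty)&=(2\beta_D-\check W)^{-1}\check\eta,\\
\psi^{n+1}_{V_n}(\infty)&=\psi^n_{V_n}(\infty)+((H_\beta)_{V_n,V_n})^{-1}W_{V_n,D}\big(\psi^{n+1}_D(\infty)-\theta_D\big).
\end{align*}
By Theorem~\ref{A} on $D$, the first vector is conditionally distributed as the terminal value of a nonnegative local martingale started at $\theta_D$. Its conditional mean is thus at most $\theta_D$. Consequently $\psi^n_i(\infty)$ and $b^n_i(\infty)$ are nonnegative supermartingales in $n$, and they converge a.s.\ to finite limits.

\smallskip\noindent\emph{Step 3: convergence of the drifts.}
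We use continuous-time analogues of the exponential martingales of \cite{DMR}. The local martingale
\[
\mathcal E^n_t=\exp\big(-b^n_i(t)-\demi A^n_{ii}(t)\big)
\]
is bounded by $1$, so $\mathcal E^n_t=\E[\mathcal E^n_\infty\mid\F^n_t]$. By Steps 1 and 2, $\mathcal E^n_\infty$ converges a.s.\ to some $\mathcal E_\infty>0$. Hence $\mathcal E^n_t\to\E[\mathcal E_\infty\mid\F_t]>0$ in $L^1$, and $b^n_i(t)$ converges in probability for each $t$. By tightness, the convergence is locally uniform in probability. The limit $b_i\ge0$ is continuous and adapted, and
\begin{equation}\label{closed}
\exp\big(-b_i(t)-\demi\tW^{t\wedge T}_{ii}\big)=\E[\mathcal E_\infty\mid\F_t].
\end{equation}
In the same sense, $N^n_i$ converges to $N_i=X_i-\theta_i+\int_0^\cdot\one_{s<T_i}b_i\,ds$.

\smallskip\noindent\emph{Step 4: the equation.}
Suppose that continuous $(\F^n_t)$-local martingales $L^n$, with a common deterministic starting point, converge to $L$ locally uniformly in probability. Then $L$ is an $(\F_t)$-local martingale. To see this, stop each process when its modulus reaches $\ell$. For all but countably many $\ell$, the stopped processes converge boundedly in probability. We can then pass to the limit in the martingale identity tested on events of $\F^k_s$, for each fixed $k$.

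Apply this to $b^n$, to $N^n$, and to their products compensated by \eqref{brn}. We find that $b$ and $N$ are local martingales whose brackets are given by \eqref{brn} with $\tW^{t\wedge T}$ in place of $A^n$. Define independent Brownian motions $B_i$ by \eqref{complete}. The first line of \eqref{Einf} holds. By \eqref{ric}, the local martingale
\[
b_i-b_i(0)-\sum_j\int_0^\cdot\tW^{s\wedge T}_{ij}\,dN_j(s)
\]
has zero bracket, so it vanishes. This is the second line.
\end{proof}

\begin{proof}[Proof of (iii)]
Consider first the solution just constructed. For $i\in V_n$ we have $\psi^n_i=X_i+(t\wedge T_i)b^n_i$, so $\psi^n\to\psi$. Since $\psi^n\geq0$ and $\E\psi^n_j(t)\le\theta_j$, assumption \eqref{sum} lets us pass to the limit in $b^n(t)=W\psi^n(t)+\eta$. The relation $d\psi=dN+(t\wedge T)\,db$ shows that $\psi$ is a local martingale. Letting $t\to\infty$ in \eqref{closed} gives $b_i(\infty)=\lim_nb^n_i(\infty)$, and hence $\psi_i(\infty)=\lim_n\psi_i^n(\infty)$.

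Denote the drift of this solution by $\widehat b$; it is an adapted functional of $X$. Let $(X,b)$ be any solution with $b\ge0$. By (ii), it remains to prove that $b=\widehat b(X)$. Fix $i\in V$ and $\lambda>0$, and change the measure by the bounded martingale
\[
L_t=\exp\big(-\lambda(b_i(t)-b_i(0))-\demi\lambda^2[b_i,b_i]_t\big).
\]
The processes $B_j+\lambda\int_0^\cdot\one_{s<T_j}\tW^{s\wedge T}_{ji}ds$ become independent Brownian motions. By \eqref{ric}, $X$ and $(b_j+\lambda\tW^{t\wedge T}_{ji})_j$ then solve \eqref{Einf} with $\eta_j$ replaced by $\eta_j+\lambda W_{ji}$. By (ii), the law of $X$ under the new measure does not depend on the solution chosen. Neither does $\E[L_t\mid X(s),\,s\le t]$, as a functional of $X$. Since $[b_i,b_i]_t=\tW^{t\wedge T}_{ii}-W_{ii}$ is a function of the past of $X$, we obtain
\[
\E\big[e^{-\lambda b_i(t)}\mid X(s),\,s\le t\big]=e^{-\lambda\widehat b_i(t)} .
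\]
Taking $\lambda=1$ and $\lambda=2$ shows that $e^{-b_i(t)}$ has zero conditional variance. Hence $b_i(t)=\widehat b_i(t)$ a.s.
\end{proof}

\end{document}
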